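# A short, self-contained proof of the linearization theorem for elementwise-transformed spiked matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman proved that a spiked random matrix remains close in operator norm to a linear spiked matrix after a possibly discontinuous function is applied to its entries. We give an elementary proof of this theorem under the original hypotheses, with almost sure convergence, in both the rectangular and the symmetric setting. The proof does not approximate the transformed matrix by polynomial or smooth transforms, and it quotes no result from random matrix theory. The necessary norm bound comes from an extremal argument: a $k\times m$ submatrix $B$ maximizing $\|B\|^4/(k+m)$ has a top singular vector with no small coordinates. One net and Markov's inequality then suffice. The same method proves Feldman's higher-order theorem without its technical assumption (iv′).

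## 1. Introduction

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Functions act on matrices entrywise. Result numbers in [F] refer to its arXiv version.

### The theorem

Let $\mu$ be a probability measure on $\mathbb R$, let $z\sim\mu$, and let $f:\mathbb R\to\mathbb R$ be Borel. There are two settings.

- **Rectangular.** $X_n$ and $Z_n$ are $n\times p$, with $p/n\to\gamma\in(0,\infty)$. The entries of $Z_n$ are i.i.d. with law $\mu$.
- **Symmetric.** $X_n$ and $Z_n$ are symmetric, so $p=n$. The entries of $Z_n$ on and above the diagonal are i.i.d. with law $\mu$.

In both settings the signal is deterministic, with singular value decomposition $X_n=\sum_{i=1}^r\sigma_iu_iv_i^\top$. The rank $r$ and the values $\sigma_i$ do not depend on $n$. Feldman's hypotheses are as follows.

**(i)** $\sqrt n\,\|u_i\|_\infty\|v_i\|_\infty\to0$ for each $i\le r$.

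**(ii)** $\mu$ has infinite support and finite moments of all orders.

**(iii)** $f$ is polynomially bounded and is continuous at $\mu$-almost every point.

**(iv)** Let $q_0=1,q_1,\dots$ be the orthonormal polynomials of $\mu$. Put $a_k=\mathbb E f(z)q_k(z)$ and $f_K=\sum_{k=1}^Ka_kq_k$. Then $a_0=0$, $f_K\to f$ in $L^2(\mu)$, and
$$\lim_{K\to\infty}\ \lim_{t\to0}\ \frac1t\,\mathbb E\big[f(z+t)-f_K(z+t)\big]=0. \tag{1}$$

**Theorem 1** ([F, Theorem 2.1]). *In either setting, assume (i)–(iv). Then $c=\lim_{K\to\infty}\mathbb E f_K'(z)$ exists, and the matrices*
$$Y_n=n^{-1/2}f(\sqrt nX_n+Z_n),\qquad A_n=cX_n+n^{-1/2}f(Z_n)$$
*satisfy $\|Y_n-A_n\|\to0$ almost surely.*

In [F] the constant $c$ is written $\tau(f,\mu)\|f\|_\mu$.

### Previous proofs

Feldman replaces $f$ by $f_K$ and bounds the error (Lemma 4.3). He then Taylor expands $f_K$ and bounds the resulting Hadamard products (Lemma 4.4). Finally he replaces $f_K(Z_n)$ by $f(Z_n)$ and takes an iterated limit in $n$ and $K$.

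These three comparisons rest on the Yin–Bai–Krishnaiah theorem [YBK], which is proved by truncation and the combinatorics of high trace moments. The first two need an extension of it to triangular arrays (Lemma 4.2), whose proof is omitted. The proof in the symmetric setting is also omitted.

Related linearizations were obtained earlier by Perry, Wein, Bandeira and Moitra [PWBM] and by Montanari, Ruan and Yan [MRY] for transforms built from the score function of the noise. Guionnet, Ko, Krzakala, Mergny and Zdeborová [GKKMZ], independently of Feldman, treat general transforms by smooth approximation and Taylor expansion, under different hypotheses. Moniri and Hassani [MH] and Lee and Lee [LL] use Taylor expansion under differentiability assumptions. Chan and Lee [CL] study linear spectral statistics for rough transforms. I know of no later proof of Theorem 1 in its full generality.

### What is new

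The proof below uses one decomposition of $Y_n-A_n$, into its mean and its fluctuation. Feldman uses this decomposition for the remainder $f-f_K$ and for two special transforms [F, Lemma 4.3, Corollaries 3.1 and 3.4]. It applies directly to $f$, because (1) says precisely that $t\mapsto\mathbb Ef(z+t)$ has derivative $c$ at zero. Differentiability of this function also appears as a hypothesis in [CL].

The difficulty then lies in bounding the norm of a matrix with independent, small, possibly heavy-tailed entries. They have no prescribed rate of decay, so even a logarithmic loss is unacceptable. One could combine truncation and concentration with the theorems of Latała [L] or Bandeira and van Handel [BvH], but that would leave the main work inside a citation.

**The main contribution is a short direct proof of this norm bound.** The bound follows from known results, but the argument is, to my knowledge, new. It needs no truncation, symmetrization, path counting, chaining, Gaussian comparison or concentration of measure.

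Two older ideas lie behind it. The extremal step is a spectral version of the folklore fact that a densest subgraph has no vertex of small degree. Counting large coordinates over nets of sparse vectors is familiar from work on heavy-tailed covariance matrices [MP, GLPT, T]. The extremal choice lets us do this at a single scale.

Sections 2 and 3 contain the entire proof of Theorem 1. Section 4 is a supplement on the higher-order theorem.

## 2. The norm bound

The usual net argument fails for heavy tails because a single row can make $|Wy|$ large, and this event need not be exponentially unlikely. We therefore pass to a submatrix on which half of the rows must be large simultaneously.

For each $m$, fix a maximal $\frac18$-separated subset $\mathcal N_m$ of the unit sphere of $\mathbb R^m$. Every unit vector is within $\frac18$ of $\mathcal N_m$. The open balls of radius $\frac1{16}$ around its points are disjoint and lie in a ball of radius $\frac{17}{16}$, so $\#\mathcal N_m\le17^m$.

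**Lemma 2.** *Let $W\ne0$ be a real $N\times N$ matrix. There are integers $1\le m\le k\le N$, a $k\times m$ submatrix $B$ of $W$ or of $W^\top$, and $y\in\mathcal N_m$ such that*
$$(By)_i^4\ \ge\ \frac{\|W\|^4}{512\,Nk}\qquad\text{for at least }k/2\text{ indices }i.$$

*Proof.* Among all nonempty submatrices $B$ of $W$, of all sizes $k\times m$, choose one maximizing $\|B\|^4/(k+m)$. Transposing if necessary, assume $m\le k$. Put $\lambda=\|B\|$ and choose a unit vector $v$ with $|Bv|=\lambda$. Comparison with $W$ itself gives
$$\lambda^4\ge\frac{k}{2N}\|W\|^4. \tag{2}$$

Let $B'$ be $B$ with row $i$ deleted, where an empty matrix has norm zero. By maximality,
$$\lambda^4-2\lambda^2(Bv)_i^2\ \le\ \big(\lambda^2-(Bv)_i^2\big)^2\ =\ |B'v|^4\ \le\ \lambda^4\Big(1-\frac1{k+m}\Big).$$
Since $k+m\le2k$, it follows that $|(Bv)_i|\ge\lambda/(2\sqrt k)$ for **every** $i$.

Choose $y\in\mathcal N_m$ with $|v-y|\le\frac18$. Then $|B(v-y)|^2\le\lambda^2/64$, so at most $k/4$ coordinates of $B(v-y)$ exceed $\lambda/(4\sqrt k)$ in absolute value. At every other coordinate, $|(By)_i|\ge\lambda/(4\sqrt k)$. Take fourth powers and use (2). ∎

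**Proposition 3.** *There is an absolute constant $C$ with the following property. If an $N\times N$ matrix $W$ has independent centered entries with $\|w_{ij}\|_{L^{32}}\le\varepsilon$, then*
$$\mathbb P\big(\|W\|>C\varepsilon\sqrt N\big)\le N^{-2}.$$

*Proof.* The case $\varepsilon=0$ is trivial, so by scaling assume $\varepsilon=1$. Fix the position of a $k\times m$ submatrix $B=(b_{ij})$ of $W$ or $W^\top$, and fix a unit vector $y\in\mathbb R^m$.

Expand $\mathbb E(\sum_jb_{ij}y_j)^{32}$, and group the index tuples $(j_1,\dots,j_{32})$ by the partition $\pi$ of $\{1,\dots,32\}$ that records which indices coincide. A partition with a singleton block contributes zero. By Hölder's inequality, each mixed moment has absolute value at most $1$. Any other partition therefore contributes at most $\prod_{S\in\pi}\sum_j|y_j|^{\#S}\le1$. Thus $\mathbb E(By)_i^{32}\le32^{32}$.

Put $M=1+32^{32}$. The rows of $B$ are independent, so
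$$\Pi(B,y):=\prod_{i=1}^k\big(1+(By)_i^{32}\big)\qquad\text{satisfies}\qquad\mathbb E\,\Pi(B,y)\le M^k.$$

Define $L>1$ and $C>0$ by $L^4=85e^2M$ and $C^4=512L$. If $\|W\|>C\sqrt N$, Lemma 2 gives a pair $(B,y)$ with $(By)_i^4\ge LN/k$ for at least $k/2$ indices. For this pair,
$$\Pi(B,y)\ge(LN/k)^{4k}.$$

We have $\sum_{m\le k}\binom Nm\le(N/k)^k(1+k/N)^N\le(eN/k)^k$. For a given $k$, the number of possible pairs is therefore at most $2\cdot17^k(eN/k)^{2k}$. Markov's inequality and a union bound give
$$\mathbb P\big(\|W\|>C\sqrt N\big)\le2\sum_{k=1}^N\Big(\frac{17e^2M}{L^4}\Big)^k\Big(\frac kN\Big)^{2k}\le\frac2{N^2}\sum_{k\ge1}\frac{k^2}{5^k}=\frac{15}{16N^2}.\qquad∎$$

## 3. Proof of Theorem 1

Put $g(t)=\mathbb Ef(z+t)$, so that $g(0)=a_0=0$. Let $T_n=\sqrt nX_n$, and let $\delta_n$ be the largest absolute value of an entry of $T_n$. By (i),
$$\delta_n\le\sum_{i\le r}\sigma_i\sqrt n\,\|u_i\|_\infty\|v_i\|_\infty\to0.$$

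**Step 1: $g'(0)=c$.** The function $t\mapsto\mathbb Ef_K(z+t)$ is a polynomial. It vanishes at zero because $q_k\perp1$ for $k\ge1$, and its derivative there is $c_K:=\mathbb Ef_K'(z)$. Hence (1) gives
$$\limsup_{t\to0}\Big|\frac{g(t)}t-c_K\Big|\longrightarrow0\qquad(K\to\infty).$$
The upper and lower limits of $g(t)/t$ at zero are therefore finite, and $c_K$ converges to each of them. So $c$ and $g'(0)$ exist and are equal.

Now write
$$Y_n-A_n=\frac{g(T_n)-cT_n}{\sqrt n}+\frac{W_n}{\sqrt n},\qquad W_n:=f(T_n+Z_n)-f(Z_n)-g(T_n). \tag{3}$$

**Step 2: the mean.** By Step 1, there are numbers $\eta_n\to0$ such that $|g(t)-ct|\le\eta_n|t|$ whenever $|t|\le\delta_n$. Thus
$$n^{-1/2}\|g(T_n)-cT_n\|\le n^{-1/2}\|g(T_n)-cT_n\|_F\le\eta_n\|X_n\|_F\to0.$$

**Step 3: the fluctuation.** By (iii), $f(z+t)\to f(z)$ almost surely as $t\to0$. For $|t|\le1$, the difference is bounded by a fixed polynomial in $|z|$. By (ii) and dominated convergence,
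$$\varepsilon_n:=2\sup_{|t|\le\delta_n}\|f(z+t)-f(z)\|_{L^{32}}\to0.$$
Each entry of $W_n$ is such a difference minus its mean. It is therefore centered and has $L^{32}$ norm at most $\varepsilon_n$.

Pad $W_n$ with zeros to a square matrix of size $N=\max(n,p)$, and split it into its upper triangular and strictly lower triangular parts. In either setting, each part has independent entries. Proposition 3, applied to each part, gives
$$\mathbb P\big(\|W_n\|>2C\varepsilon_n\sqrt N\big)\le2n^{-2}.$$
Since $N=O(n)$, the Borel–Cantelli lemma shows that $n^{-1/2}\|W_n\|\to0$ almost surely. Together with (3) and Step 2, this proves Theorem 1. ∎

**Remark (what the proof uses).** With probability at least $1-2n^{-2}$, we have shown that
$$\|Y_n-A_n\|\le\eta_n\|X_n\|_F+2C\varepsilon_n\sqrt{\max(1,p/n)}.$$
The rank plays no role: it suffices that $\delta_n\to0$ and $\|X_n\|_F=O(1)$. Likewise, (ii)–(iv) can be replaced by the conditions that $f(z+t)-f(z)\to0$ in $L^{32}$, $g(0)=0$, and $c:=g'(0)$ exists. Nothing is assumed about the joint law of the $Z_n$ for different $n$.

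**Remark (more than four moments are needed).** The exponent $32$ is chosen for easy arithmetic, and it costs nothing under (ii) and (iii). Bounded fourth moments, as assumed in [F, Lemma 4.2], do not suffice for an almost sure bound on triangular arrays.

To see this, take independent $n\times n$ matrices whose i.i.d. entries equal $\pm\sqrt n$ with probability $1/(2n^2)$ each, and are zero otherwise. The variances tend to zero and the fourth moments equal $1$. Yet the norm is at least $\sqrt n$ with probability at least $1-1/e$, and so almost surely this happens infinitely often. The issue does not affect the truth of Theorem 1, where all moments are available.

## 4. The higher-order theorem

When $c=0$, Feldman proves a second theorem for a larger signal [F, Theorem 2.4]. Its assumption (iv′) requires $\mathbb Ef_K^{(j)}(z)$ to be *exactly* zero for all large $K$ and all $j$ below the critical order. Removing this assumption is left there for future work. Our argument only needs the limits to vanish. A related result under different hypotheses is in [GKKMZ].

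Fix an integer $\ell\ge1$, and write $\odot\ell$ for the entrywise power. The following conditions are implied by assumptions (i′)–(iii′) of [F], with $\ell=\ell_*$.

**(a)** $X_n=\sigma uv^\top$ with $\sigma$ fixed and $u,v$ unit vectors. The entries of $T_n:=n^{1-1/(2\ell)}X_n$ tend uniformly to zero. The limits $m_u=\lim n^{\ell-1}|u^{\odot\ell}|^2$ and $m_v=\lim p^{\ell-1}|v^{\odot\ell}|^2$ exist and are finite.

**(b)** $\mu$ has a finite moment generating function near zero and an $\ell$ times differentiable density $\omega$. There is a polynomial $P$ with $|\omega^{(j)}|\le P\omega$ for $0\le j\le\ell$.

**(c)** $f$ is polynomially bounded and continuous Lebesgue-almost everywhere, and $\mathbb Ef(z)=0$.

Let $\tilde u$ and $\tilde v$ be the unit vectors in the directions of $u^{\odot\ell}$ and $v^{\odot\ell}$. Put $s=\sigma^\ell\gamma^{(1-\ell)/2}\sqrt{m_um_v}$.

**Theorem 4.** *In either setting, assume (a)–(c). Then $\theta_j=\lim_K\mathbb Ef_K^{(j)}(z)$ exists for $1\le j\le\ell$. If $\theta_j=0$ for $1\le j<\ell$, then almost surely*
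$$\Big\|\,n^{-1/2}f(T_n+Z_n)-n^{-1/2}f(Z_n)-\frac{\theta_\ell\,s}{\ell!}\,\tilde u\tilde v^\top\Big\|\to0.$$

In the notation of [F], $\theta_j=\tau_j(f,\mu)\|f\|_\mu$, so this is the conclusion of [F, Theorem 2.4].

*Proof.* For $0\le j\le\ell$, put $h_j=(-1)^j\omega^{(j)}$ and
$$G_j(t)=\int f(x+t)h_j(x)\,dx=\int f(x)h_j(x-t)\,dx.$$
The first expression and dominated convergence show that $G_j$ is continuous.

For $j<\ell$, the derivative $h_j'=-h_{j+1}$ is locally bounded, so $h_j(x-t)-h_j(x)=\int_0^th_{j+1}(x-w)\,dw$. The second expression and Fubini's theorem then give $G_j(t)-G_j(0)=\int_0^tG_{j+1}(w)\,dw$. Hence $g=G_0$ is $C^\ell$, with $g^{(j)}(0)=\int fh_j$.

The same calculation for $f_K$ gives $\mathbb Ef_K^{(j)}(z)=\int f_Kh_j$. By Cauchy–Schwarz,
$$\big|g^{(j)}(0)-\mathbb Ef_K^{(j)}(z)\big|\le\|f-f_K\|_{L^2(\mu)}\|P\|_{L^2(\mu)}.$$
The right side tends to zero because polynomials are dense in $L^2(\mu)$. Indeed, if $h\in L^2(\mu)$ is orthogonal to all polynomials, then by (b) the Fourier transform of $h\,d\mu$ is analytic in a strip. All its derivatives vanish at zero, so $h=0$.

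Thus $\theta_j=g^{(j)}(0)$, and Taylor's theorem gives $g(t)=\theta_\ell t^\ell/\ell!+o(|t|^\ell)$. By (a),
$$n^{-1/2}T_n^{\odot\ell}=s_n\tilde u\tilde v^\top,\qquad s_n=n^{\ell-1}\sigma^\ell|u^{\odot\ell}|\,|v^{\odot\ell}|\to s.$$
As in Step 2, it follows that
$$\Big\|n^{-1/2}g(T_n)-\frac{\theta_\ell\,s_n}{\ell!}\tilde u\tilde v^\top\Big\|_F=o(1)\,s_n\to0.$$

The only property of the size of $T_n$ used in Step 3 was that its entries tend uniformly to zero. That step therefore gives $n^{-1/2}\|f(T_n+Z_n)-f(Z_n)-g(T_n)\|\to0$ almost surely. The triangle inequality completes the proof. ∎
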